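\documentclass[aps,nofootinbib,preprint,tightenlines,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}

\newcommand{\pslash}{\not\!{p}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Exact oscillation dynamics and optimal appearance bounds \\
in a $3+\tilde{N}$ active-unsterile mixing scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study active neutrinos that mix, through an arbitrary Hermitian mass matrix, with any number of unparticle sterile (``unsterile'') neutrinos. For the $2+\tilde 1$ model of Boyanovsky, Holman and Hutasoit we obtain the oscillation probabilities for every mixing strength, anomalous dimension and $L/E$, and correct their long-baseline tail. We then determine how much short-baseline appearance any positive sterile spectrum can produce for a given amount of disappearance. If $\hat D_\alpha$ is the maximal depletion of flavor $\alpha$ and $Z_\alpha$ is its weight on the light states, then $\cP_{\alpha\to\beta}\le K\hat D_\alpha\hat D_\beta/Z_\alpha Z_\beta$. The best constant is $K=4/\pi^2$ for a general spectrum, $K=1/4+1/\pi^2$ if CP is conserved, and $K=\cot^2[\pi/(2N+2)]/(N+1)^2$ for $N$ sterile mass eigenstates. The last formula extends the familiar $3+1$ value $1/4$ to every $N$. The bounds hold to all orders in the mixing and are approached by explicit spectra at small mixing. Thus no tower or continuum can improve on one sterile neutrino by more than a factor $16/\pi^2\simeq1.62$. We end with the implications for LSND and MiniBooNE.
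\end{abstract}

\maketitle

\section{Introduction}

Mixing among three neutrinos accounts for nearly all oscillation data. Among the exceptions are the electron-like excesses seen at short baseline by LSND \cite{lsnd} and MiniBooNE \cite{miniboone}. Their simplest interpretation, one sterile neutrino at the eV scale, is disfavored by MicroBooNE \cite{microboone}. It has also long been in tension with disappearance searches, because at small mixing the $3+1$ scheme obeys \cite{okada,bilenky}
\be
\sin^22\theta_{e\mu}\simeq\frac14\,\sin^22\theta_{ee}\,\sin^22\theta_{\mu\mu}\,. \label{threeplusone}
\ee
This has motivated richer sterile sectors, with several states \cite{kopp} or with damped oscillations \cite{hardin}.

One such sector was proposed by Boyanovsky, Holman and Hutasoit \cite{bhh1,bhh2}. Their \emph{unsterile} neutrino is an unparticle \cite{georgi} with an anomalous dimension $\eta$ and a mass gap \cite{fox}. In Ref.~\cite{bhh2} they computed oscillation probabilities for two massless active flavors and one unsterile field. The calculation assumes small mixing and long times, and it uses on-shell flavor states which, as the authors point out, are not orthogonal. That model did not reconcile LSND and MiniBooNE, and it was left open whether a more general mass matrix might do better.

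Banks, Kelly and McCullough \cite{banks1} later wrote oscillation amplitudes as Fourier transforms of K\"all\'en-Lehmann spectral functions, and a broad sterile state was shown to ease the tension between reactor and gallium data \cite{banks2}. For discrete spectra, Giunti and Zavanin \cite{giunti} showed that Eq.~(\ref{threeplusone}) holds for each sterile frequency separately. When all sterile oscillations are averaged out, Schwarz inequalities give constraints that do not depend on the number of states \cite{blennow,prism}. These results do not determine how large the \emph{total} appearance probability can be. Many frequencies can interfere constructively in appearance, while their disappearance maxima fall at different values of $L/E$. How much can be gained in this way?

Here we answer this question. We first show that every $3+\tilde N$ scheme has a positive spectral matrix of unit total weight in the active sector, so that no flavor states need to be introduced. This yields the exact probabilities of the model of Ref.~\cite{bhh2}. Its continuum tail falls as $L^{-1-\min(\eta,1-\eta)}$ rather than $L^{-1-2\eta}$.

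We then bound the appearance probability at a given $L/E$ by the disappearance probabilities at integer multiples of $L/E$, Eq.~(\ref{harmonic}). Our main result is the optimal replacement for the factor $1/4$ in Eq.~(\ref{threeplusone}). It is $1/3$ for two sterile states, $(3+2\sqrt2)/16$ for three, and is given for every $N$ by Eq.~(\ref{KN}). It increases to $4/\pi^2$, which also bounds every continuum. To our knowledge only the case $N=1$ was known.

The result limits what any mass matrix, or any choice of anomalous dimensions, can do for the LSND signal. As in Refs.~\cite{bhh2,banks1}, we treat ultrarelativistic plane waves in vacuum, with standard production and detection. The word ``exact'' refers to this setting.

\section{$3+\tilde N$ Scheme}

Let $\nu$ be the column of active Dirac fields. We have three in mind, but their number plays no role. We couple them to $N$ unsterile fields $\psi_j$ of the type introduced in Ref.~\cite{bhh1},
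\bea
\mathcal L&=&\overline\nu\,(\pslash-m_a)\,\nu+\sum_{j=1}^N\Big[\overline\psi_j(\pslash-M_j)F_j(p)\,\psi_j-\overline\nu\,\mu_j\psi_j-\overline\psi_j\,\mu_j^\dagger\nu\Big]\,,\label{lag}\\
F_j(p)&=&\Big[\frac{M_j^2-p^2-i0^+}{\Lambda_j^2}\Big]^{-\eta_j}\,,\qquad 0\le\eta_j<1\,,\qquad M_j>0\,.
\eea
Here $m_a$ is any Hermitian matrix and the $\mu_j$ are any complex columns. A field with $\eta_j=0$ is a canonical sterile neutrino.

\subsection{Propagator and Spectral Density for the Active Fields}

Weak vertices contain only $\nu$, so we integrate out the $\psi_j$. Since $p^2=\pslash^{\,2}$, the active propagator is a function of the single variable $z=\pslash$:
\be
G^{-1}(z)=z-m_a+\sum_j\mu_j\mu_j^\dagger\,h_j(z)\,,\qquad h_j(z)=\Lambda_j^{-2\eta_j}(M_j+z)^{\eta_j}(M_j-z)^{\eta_j-1}\,.\label{G}
\ee
For $\mathrm{Im}\,z>0$, both $\arg(M_j+z)$ and $-\arg(M_j-z)$ lie in $(0,\pi)$. The phase of $h_j$ is a convex combination of these two angles, so $\mathrm{Im}\,h_j>0$. Hence $\mathrm{Im}\,G^{-1}\ge\mathrm{Im}\,z$ as a matrix, and $G$ is analytic in the upper half plane with $\mathrm{Im}\,G<0$. Also $|h_j/z|\propto|z|^{2\eta_j-2}\to0$ at large $z$, so $zG(z)\to\mathds{I}$.

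By Nevanlinna's theorem \cite{gesztesy}, a matrix function with these properties has the form
\be
G(z)=\int_{-\infty}^{\infty}\frac{d\Omega(x)}{z-x}\,,\qquad d\Omega\ge0\,,\qquad\int d\Omega=\mathds{I}\,,
\ee
where $d\Omega=-\pi^{-1}\,\mathrm{Im}\,G(x+i0^+)\,dx$ in the sense of measures. Now $(\pslash-x)^{-1}=(\pslash+x)/(p^2-x^2)$, and the chiral projectors at the weak vertices keep only the $\pslash$ term. The relevant spectral matrix $d\rho(s)$ is therefore the sum of the weights $d\Omega$ at $x=\pm\sqrt s$. It satisfies
\be
d\rho(s)\ge0\,,\qquad\int d\rho(s)=\mathds{I}\,.\label{positivity}
\ee

\subsection{Pole and Continuum in the $2+\tilde 1$ Model}

The model of Ref.~\cite{bhh2} has $m_a=0$ and a single column $\mu=m\,u$, with $u=(\cos\theta,\sin\theta)^T$. We take $0<\eta<1$ and define
\be
\kappa=\frac\Delta2=\frac{m^2}{M^2}\Big[\frac{M^2}{\Lambda^2}\Big]^\eta\,,
\ee
where $\Delta$ is the parameter of that reference. We do not assume that it is small. The flavor combination orthogonal to $u$ is massless. Along $u$ we have
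\be
u^TG(M\zeta)\,u=\frac1{M\,g(\zeta)}\,,\qquad g(\zeta)=\zeta+\kappa\,(1+\zeta)^\eta(1-\zeta)^{\eta-1}\,.
\ee
On $-1<\zeta<1$ the function $g$ increases from $-1$ to $+\infty$, and $g(0)>0$. There is thus exactly one pole, at $\zeta=-r$ with $0<r<1$. Its mass is $rM$ and its residue is $Z=1/g'(-r)$:
\be
r\,(1+r)^{1-\eta}=\kappa\,(1-r)^\eta\,,\qquad Z=\frac{1-r^2}{1+r-2(1-\eta)r^2}\,.\label{pole}
\ee

On the two cuts we set $\zeta=\pm\xi+i0^+$, with $\xi=\sqrt{1+v}$ and $v>0$. Then
\be
g=\pm\big(\xi-\kappa q_\pm\cos\pi\eta\big)+i\kappa q_\pm\sin\pi\eta\,,\qquad q_\pm=(\xi\pm1)\,v^{\eta-1}\,.
\ee
The boundary values of $1/g$ are continuous on the cuts, endpoints included, so there is no further singular weight. The densities per unit $v$, at $s=M^2(1+v)$, are
\be
\rho_\pm(v)=\frac{\sin\pi\eta}{2\pi\xi}\;\frac{\kappa q_\pm}{\xi^2-2\kappa\xi q_\pm\cos\pi\eta+\kappa^2q_\pm^2}\,.\label{rhopm}
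\ee
Equation (\ref{positivity}) gives the sum rule $Z+\int_0^\infty(\rho_++\rho_-)\,dv=1$.

For small $\Delta$ we find $r=\Delta/2+O(\Delta^2)$ and $Z=1-\Delta/2+O(\Delta^2)$, in agreement with the mass and weight of the light mode in Ref.~\cite{bhh2}. The continuum then carries weight $\simeq\Delta/2$. The unsterile resonance retained in that reference has weight $O(\Delta^{1/(1-\eta)})$, which is a vanishing fraction of the continuum as $\Delta\to0$.

\section{Active-Active Oscillation Dynamics}

At momentum $k$ and time $t>0$, the negative helicity correlator of the left-handed active fields is
\be
\langle0|\,\nu_{\beta L}(\vec k,t)\,\nu^\dagger_{\alpha L}(\vec k,0)\,|0\rangle=\int d\rho_{\beta\alpha}(s)\,\frac{E_s+k}{2E_s}\,e^{-iE_st}\,,\qquad E_s=\sqrt{k^2+s}\,.
\ee
We remove the phase $e^{-ikt}$, set $t=L$, and let $k=E\to\infty$ at fixed $\tau=L/2E$. The integrand is bounded and the measure is finite, so dominated convergence gives
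\be
\cA_{\beta\alpha}(\tau)=\int e^{-i\tau s}\,d\rho_{\beta\alpha}(s)\,,\qquad\cP_{\alpha\to\beta}=|\cA_{\beta\alpha}|^2\,,\qquad\cP_{\bar\alpha\to\bar\beta}=\cP_{\beta\to\alpha}\,.\label{amp}
\ee
This is the formula of Ref.~\cite{banks1}, with $\rho$ now determined by Eq.~(\ref{lag}).

Any positive matrix measure $\sigma$ obeys the Schwarz inequality
\be
\Big|\int g_1g_2\,d\sigma_{\beta\alpha}\Big|^2\le\int|g_1|^2d\sigma_{\alpha\alpha}\int|g_2|^2d\sigma_{\beta\beta}\,.\label{schwarz}
\ee
Applied to $\rho$ between arbitrary flavor vectors, it gives $\|\cA\|\le1$. Thus $\sum_\beta\cP_{\alpha\to\beta}\le1$ at every baseline, and $\cA(0)=\mathds{I}$.

In the $2+\tilde1$ model, $\cA=\mathds{I}+(f-1)\,uu^T$, with
\be
f(y)=Z\,e^{-ir^2y}+f_+(y)+f_-(y)\,,\quad f_\pm(y)=\int_0^\infty\!dv\,\rho_\pm(v)\,e^{-i(1+v)y}\,,\quad y=\frac{M^2L}{2E}\,.\label{f}
\ee

The general bounds below use only Eqs.~(\ref{positivity}) and (\ref{amp}). They therefore apply also to Majorana masses, Kaluza-Klein towers and the broad states of Ref.~\cite{banks2}. We state them in the usual short-baseline limit, where the light states are degenerate, and restore the light splittings in Sec.~\ref{conseq}. Measuring $s$ from the common light squared mass, we write
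\be
d\rho=(\mathds{I}-W)\,\delta(s)\,ds+d\sigma\,,\qquad W=\int d\sigma\,,\qquad w_\alpha=W_{\alpha\alpha}\,,\qquad Z_\alpha=1-w_\alpha>0\,.\label{split}
\ee
The measure $\sigma$ is positive and has no weight at $s=0$. Otherwise it is arbitrary.

\subsection{Disappearance probabilities}

In the $2+\tilde1$ model, Eq.~(\ref{f}) gives
\be
\cP_{a_1\to a_1}=\big|\sin^2\theta+f(y)\cos^2\theta\big|^2\,,\qquad\cP_{a_2\to a_2}=\big|\cos^2\theta+f(y)\sin^2\theta\big|^2\,,\label{Pdis}
\ee
for all $\Delta>0$, $0<\eta<1$ and $y\ge0$.

In the general case we define the depletion $D_\alpha=1-\cP_{\alpha\to\alpha}$ and its supremum $\hat D_\alpha=\sup_\tau D_\alpha(\tau)$. In a $3+1$ scheme $\hat D_\alpha=\sin^22\theta_{\alpha\alpha}$. Since $\rho_{\alpha\alpha}$ is a probability measure,
\be
D_\alpha(\tau)=\iint\big[1-\cos\tau(s-s')\big]\,d\rho_{\alpha\alpha}(s)\,d\rho_{\alpha\alpha}(s')\,.\label{double}
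\ee
We insert Eq.~(\ref{split}). The term quadratic in $\sigma$ equals $w_\alpha^2-|\int e^{-i\tau s}d\sigma_{\alpha\alpha}|^2$ and lies between $0$ and $w_\alpha^2$. Hence
\be
2Z_\alpha R_\alpha(\tau)\le D_\alpha(\tau)\le2Z_\alpha R_\alpha(\tau)+w_\alpha^2\,,\qquad R_\alpha(\tau)=\int(1-\cos\tau s)\,d\sigma_{\alpha\alpha}\,.\label{R}
\ee
The mean of $R_\alpha$ over all $\tau$ is $w_\alpha$, so $\hat D_\alpha\ge2Z_\alpha w_\alpha$. If the flavor is mostly light ($Z_\alpha\ge1/2$) and $\hat D_\alpha\le1/2$, it follows that
\be
Z_\alpha\ge\tfrac12\Big(1+\sqrt{1-2\hat D_\alpha}\Big)\,.\label{Zbound}
\ee
The factors $Z_\alpha$ below can then be eliminated in favor of probabilities.

\subsection{Appearance probability}\label{app}

In the $2+\tilde1$ model,
\be
\cP_{a_1\to a_2}=\cP_{a_2\to a_1}=\frac{\sin^22\theta}4\,\big|1-f(y)\big|^2\,.\label{Papp}
\ee
In general, for $\alpha\ne\beta$, the sum rule gives $\cA_{\beta\alpha}=-\int(1-e^{-i\tau s})\,d\sigma_{\beta\alpha}$. Taking $|g_1|=|g_2|$ in Eq.~(\ref{schwarz}), we obtain
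\be
\cP_{\alpha\to\beta}(\tau)\le I_\alpha(\tau)\,I_\beta(\tau)\,,\qquad I_\alpha(\tau)=\int2\Big|\sin\frac{\tau s}2\Big|\,d\sigma_{\alpha\alpha}\,.\label{I}
\ee
We now consider three classes of spectra.

\emph{Arbitrary spectrum.} The Fourier series of the integrand in Eq.~(\ref{I}) can be written with positive coefficients:
\be
2\Big|\sin\frac x2\Big|=\frac4\pi\sum_{k=1}^\infty c_k\,(1-\cos kx)\,,\qquad c_k=\frac2{4k^2-1}\,,\qquad\sum_{k=1}^\infty c_k=1\,.\label{fourier}
\ee
Integrating term by term and using Eq.~(\ref{R}), we find
\be
I_\alpha(\tau)=\frac4\pi\sum_kc_k\,R_\alpha(k\tau)\le\frac2\pi\,\frac{\bar D_\alpha(\tau)}{Z_\alpha}\,,\label{Ibound}
\ee
where
\be
\bar D_\alpha(\tau)=\sum_kc_kD_\alpha(k\tau)=\tfrac23D_\alpha(\tau)+\tfrac2{15}D_\alpha(2\tau)+\tfrac2{35}D_\alpha(3\tau)+\dots
\ee
is a weighted average of the depletion. Therefore
\be
\boxed{\;\cP_{\alpha\to\beta}(\tau)\le\frac4{\pi^2}\,\frac{\bar D_\alpha(\tau)\,\bar D_\beta(\tau)}{Z_\alpha Z_\beta}\le\frac4{\pi^2}\,\frac{\hat D_\alpha\hat D_\beta}{Z_\alpha Z_\beta}\;}\label{harmonic}
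\ee
For comparison, the Schwarz inequality for the total weights, $\cP_{\alpha\to\beta}\le4w_\alpha w_\beta$, leads to the constant $1$ in place of $4/\pi^2$.

\emph{$N$ sterile mass eigenstates.} Suppose that $\sigma$ is concentrated on at most $N$ values of $s$, as in a $3+N$ scheme with canonical sterile neutrinos. A finite number of frequencies cannot make the depletion flat, and this strengthens the bound. In Appendix~\ref{appA} we prove that, for arbitrary masses,
\be
I_\alpha(\tau)\le\frac2n\,\cot\frac\pi{2n}\;\sup_{\tau'}R_\alpha(\tau')\,,\qquad n=N+1\,.\label{finiteI}
\ee
Together with Eqs.~(\ref{R}) and (\ref{I}) this gives
\be
\boxed{\;\cP_{\alpha\to\beta}(\tau)\le K_N\,\frac{\hat D_\alpha\hat D_\beta}{Z_\alpha Z_\beta}\,,\qquad K_N=\frac1{(N+1)^2}\,\cot^2\frac\pi{2(N+1)}\;}\label{KN}
\ee
The constants increase with $N$:
\be
K_1=\frac14\,,\qquad K_2=\frac13\,,\qquad K_3=\frac{3+2\sqrt2}{16}\simeq0.364\,,\qquad K_\infty=\frac4{\pi^2}\simeq0.405\,.
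\ee

To see that $K_N$ cannot be lowered, label the heavy states by $j=1,\dots,N$ and choose
\be
s_j=j\,s_1\,,\qquad U_{\alpha j}=\sqrt{\epsilon\,(n-j)}\,,\qquad U_{\beta j}=\sqrt{\epsilon\,(n-j)}\;e^{i\pi j/n}\,,\label{extremal}
\ee
with no mixing for the third flavor. For small $\epsilon$ this block can be completed to a unitary matrix $U$ close to the identity. The Hermitian mass matrix $U\,\mathrm{diag}(0,0,0,\sqrt{s_1},\dots,\sqrt{s_N})\,U^\dagger$ is then of the form (\ref{lag}) with $\eta_j=0$, once its sterile block is diagonalized.

The weights $n-j$ are those of the Fej\'er kernel, so
\be
R_\alpha=R_\beta=\frac\epsilon2\Big[n^2-\frac{\sin^2(n\tau s_1/2)}{\sin^2(\tau s_1/2)}\Big]\,,\qquad\hat D_{\alpha,\beta}=\epsilon n^2+O(\epsilon^2)\,.
\ee
At $\tau s_1=2\pi/n$ we have $1-e^{-i\tau s_j}=2i\,e^{-i\pi j/n}\sin(\pi j/n)$. All terms of the appearance amplitude are then in phase, and
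\be
|\cA_{\beta\alpha}|=2\epsilon\sum_{j=1}^{N}(n-j)\sin\frac{\pi j}n=\epsilon\,n\cot\frac\pi{2n}\,.
\ee
Hence $Z_\alpha Z_\beta\,\cP_{\alpha\to\beta}/\hat D_\alpha\hat D_\beta\to K_N$ as $\epsilon\to0$. Letting $N$ grow shows that the constant in Eq.~(\ref{harmonic}) is optimal as well.

\emph{CP-conserving spectrum.} Let $X=\int(1-\cos\tau s)\,d\sigma_{\beta\alpha}$ and $Y=\int\sin\tau s\,d\sigma_{\beta\alpha}$. The neutrino and antineutrino probabilities are $|X+iY|^2$ and $|X-iY|^2$, with mean $|X|^2+|Y|^2$. Equation (\ref{schwarz}) gives $|X|^2\le R_\alpha(\tau)R_\beta(\tau)$ and $|Y|^2\le I_\alpha(2\tau)I_\beta(2\tau)/4$. For every spectrum, therefore,
\be
\frac{\cP_{\alpha\to\beta}+\cP_{\bar\alpha\to\bar\beta}}2\le\frac{\frac14D_\alpha(\tau)D_\beta(\tau)+\frac1{\pi^2}\bar D_\alpha(2\tau)\bar D_\beta(2\tau)}{Z_\alpha Z_\beta}\le\Big(\frac14+\frac1{\pi^2}\Big)\frac{\hat D_\alpha\hat D_\beta}{Z_\alpha Z_\beta}\,.\label{CPeven}
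\ee
If CP is conserved this bounds each probability. Appendix~\ref{appB} gives real, gapped, continuous spectral matrices that approach the constant $1/4+1/\pi^2\simeq0.351$. It is smaller than $K_3$, so three sterile states with CP violation can outperform every CP-conserving continuum.

\subsection{Consequences of the anomalous dimension}

Three limits of Eq.~(\ref{f}) show how $\eta$ enters the $2+\tilde1$ probabilities.

\emph{Long baseline.} Near threshold $q_-\simeq v^\eta/2$ and $q_+\simeq2v^{\eta-1}$, so
\be
\rho_-\simeq\frac{\kappa\sin\pi\eta}{4\pi}\,v^\eta\,,\qquad\rho_+\simeq\frac{\sin\pi\eta}{4\pi\kappa}\,v^{1-\eta}\,.
\ee
The corrections are convergent series in $v$ and $v^\eta$ for $\rho_-$, and in $v$ and $v^{1-\eta}$ for $\rho_+$. Both densities are smooth for $v>0$, with all derivatives integrable at infinity. The endpoint expansion of Fourier integrals \cite{erdelyi} then applies: a term $v^a$ contributes $\Gamma(1+a)(iy)^{-1-a}$. As $y\to\infty$ at fixed $\Delta$,
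\be
f_-\simeq\frac{\Delta\sin\pi\eta}{8\pi}\,\frac{\Gamma(1+\eta)\,e^{-iy}}{(iy)^{1+\eta}}\,,\qquad f_+\simeq\frac{\sin\pi\eta}{2\pi\Delta}\,\frac{\Gamma(2-\eta)\,e^{-iy}}{(iy)^{2-\eta}}\,.\label{tails}
\ee
For $\eta<1/2$ the leading tail is $\propto\Delta\,y^{-1-\eta}$, whereas Ref.~\cite{bhh2} found $\Delta^2y^{-1-2\eta}$. The momentum dependent mixing angles have branch cuts of their own, and these are lost when the angles are put on shell.

\emph{Short baseline.} At large $v$, $\rho_++\rho_-\simeq(\kappa/\pi)\sin(\pi\eta)\,v^{\eta-2}$. We write $1-f$ using the sum rule and rescale $v$ by $1/y$. The pole and any bounded range of $v$ contribute only $O(y)$. Thus, for any $\kappa$ and $y\to0$,
\be
1-f\simeq\frac{\kappa\sin\pi\eta}\pi\int_0^\infty dv\,v^{\eta-2}\big(1-e^{-ivy}\big)=\frac{\kappa\,(iy)^{1-\eta}}{\Gamma(2-\eta)}\,.
\ee
Depletion starts as $(L/E)^{1-\eta}$ and appearance as $(L/E)^{2-2\eta}$. For a canonical sterile neutrino both start as $(L/E)^2$, so in this limit the anomalous dimension enhances them. Physically, the fractional powers apply while $2E/L\ll\Lambda^2$.

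\emph{Weak mixing.} The denominator of the second factor in Eq.~(\ref{rhopm}) is at least $\xi^2\sin^2\pi\eta$, which justifies taking $\kappa\to0$ under the integral. At fixed $y$,
\be
\lim_{\kappa\to0}\frac{1-f}\kappa=\frac{\sin\pi\eta}\pi\int_0^\infty dv\,\frac{v^{\eta-1}}{1+v}\Big[1-e^{-i(1+v)y}\Big]=\frac{\gamma(1-\eta,iy)}{\Gamma(1-\eta)}\,.\label{weak}
\ee
Here $\gamma$ is the lower incomplete gamma function. The last equality holds because both sides vanish at $y=0$ and have the same derivative. This function replaces the canonical $1-e^{-iy}$, and it tends to $1$ at large $y$. The appearance probability then settles at half of its averaged canonical value, which quantifies the suppression of appearance noted in Ref.~\cite{bhh2}.

\subsection{Consequences for LSND and MiniBooNE}\label{conseq}

By Eq.~(\ref{amp}), the probabilities depend only on $L/E$ for every mass matrix in Eq.~(\ref{lag}). The additional energy dependence proposed by Schwetz \cite{schwetz}, which motivated Ref.~\cite{bhh2}, cannot arise in any of these schemes. What remains is the freedom to shape the spectrum, and Eq.~(\ref{harmonic}) limits its effect.

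LSND reported an average probability of $(2.64\pm0.67\pm0.45)\times10^{-3}$ \cite{lsnd}. An average cannot exceed a supremum, so reproducing the central value requires
\be
\frac{\hat D_e\hat D_\mu}{Z_eZ_\mu}\ge6.5\times10^{-3}
\ee
for every sterile spectrum, compared with $1.06\times10^{-2}$ for $3+1$. By Eq.~(\ref{Zbound}), at least one of the two flavors must then be depleted by more than $7.7\%$ at some $L/E$. This is a necessary condition and not a statistical exclusion. We have performed no fit.

For $N=2$ and antineutrino appearance, the extremal scheme (\ref{extremal}) has $\Delta m^2_{51}/\Delta m^2_{41}=2$ and $\arg(U_{\mu4}U^*_{e4}U^*_{\mu5}U_{e5})=5\pi/3$ in the usual labeling. The global $3+2$ best fit of Ref.~\cite{kopp} had $1.85$ and $1.64\pi$, although its mixing strengths were not in the extremal ratio $2:1$.

Two idealizations must be relaxed before comparing with data. The first is that the light states are degenerate and that the depletion is known at all $\tau$. Let the light part $\rho^\ell$ of $\rho$ lie in an interval of length $\delta m^2$ with midpoint $s_0$, and let $Z_\alpha=\int d\rho^\ell_{\alpha\alpha}$. For $\alpha\neq\beta$ we have $|\cA_{\beta\alpha}|=|\int(1-e^{-i\tau(s-s_0)})\,d\rho_{\beta\alpha}|$, and the light states contribute at most $\tau\delta m^2/2$. In the heavy part we apply Eq.~(\ref{schwarz}) and then use
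\be
2\Big|\sin\frac{\tau(s-s_0)}2\Big|\le2\Big|\sin\frac{\tau(s-s')}2\Big|+\frac{\tau\,\delta m^2}2\,,
\ee
averaging over the light values $s'$ with weight $d\rho^\ell_{\alpha\alpha}/Z_\alpha$. We expand with Eq.~(\ref{fourier}). Terms with $k\le k_*$ are bounded by the light-heavy part of Eq.~(\ref{double}). For the others we use $1-\cos\le2$ and $\sum_{k>k_*}c_k=1/(2k_*+1)$. For any integer $k_*\ge0$ the result is
\bea
\sqrt{\cP_{\alpha\to\beta}(\tau)}&\le&\frac{\tau\,\delta m^2}2+\sqrt{J_\alpha J_\beta}\,,\nonumber\\
J_\alpha&=&\frac2{\pi Z_\alpha}\sum_{k=1}^{k_*}c_kD_\alpha(k\tau)+w_\alpha\Big[\frac8{\pi(2k_*+1)}+\frac{\tau\,\delta m^2}2\Big]\,.\label{robust}
\eea
This needs the depletion only up to $k_*\tau$, together with a limit on $w_\alpha$. For $\delta m^2=2.5\times10^{-3}\,\mathrm{eV}^2$ and $L/E=1\,\mathrm{m/MeV}$ we have $\tau\delta m^2/2\simeq0.003$, while the LSND amplitude is about $0.05$.

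The second idealization is perfect resolution. Taking $g_2=1$ in Eq.~(\ref{schwarz}) gives, in the degenerate limit, $\cP_{\alpha\to\beta}\le2R_\alpha w_\beta\le D_\alpha w_\beta/Z_\alpha$. This is linear in the probabilities and so survives smearing. Let $\langle\cdot\rangle$ denote an average over a fixed distribution of rescalings of $\tau$. The mean of $\langle D_\beta\rangle$ over all $\tau$ is still at least $2Z_\beta w_\beta$, so
\be
\langle\cP_{\alpha\to\beta}\rangle\le\frac12\,\frac{\langle D_\alpha\rangle\,\sup_\tau\langle D_\beta\rangle}{Z_\alpha Z_\beta}\,.
\ee
If only smeared depletions are known, this elementary bound with constant $1/2$ should be used in place of those of Sec.~\ref{app}.

\section{Summary}

Mixing with any number of unsterile neutrinos gives the active fields a positive spectral matrix of unit weight. For the $2+\tilde1$ model this leads to the probabilities (\ref{Pdis}) and (\ref{Papp}), which need no on-shell mixing angles, no expansion in $\Delta$ and no long-time limit. They show a fractional-power onset and a more slowly decaying tail than was previously found.

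Positivity also fixes how much appearance is compatible with a given depletion. The optimal constant is $K_N$ for $N$ sterile mass eigenstates, $1/4+1/\pi^2$ for CP-conserving spectra, and $4/\pi^2$ in general. A more elaborate mass matrix can therefore relax the $3+1$ relation, but by at most a factor $16/\pi^2$, and three canonical sterile states already reach about $90\%$ of the limiting constant.

The inequalities hold at any mixing, but we have shown them to be saturated only as the mixing tends to zero. They do not cover matter effects, decays that regenerate active neutrinos, states too heavy to be produced, or new interactions at the source or detector. An explanation of the anomalies that violates Eq.~(\ref{robust}) must go beyond vacuum propagation with a positive spectrum.

\appendix

\section{The bound for $N$ sterile states}\label{appA}

We prove Eq.~(\ref{finiteI}). Only $|s|$ enters, so we may take $\sigma_{\alpha\alpha}$ to have weights $a_j\ge0$ at $N$ distinct points $s_j>0$. Put $n=N+1$ and
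\be
w=\sum_ja_j\,,\qquad c=-\inf_\tau\sum_ja_j\cos\tau s_j\,,\qquad S=\sup_\tau R_\alpha(\tau)=w+c\,.
\ee
The proof adapts two known methods. The first is the coloring argument behind the Hoffman and Lov\'asz bounds in graph theory \cite{hoffman,lovasz}; its link to nonnegative cosine sums is discussed in Ref.~\cite{matolcsi}. The second is the interpolating polynomial used in linear programming bounds for points on a circle \cite{yudin,cohn}. The cotangent that results is the one in Fejes T\'oth's bound on sums of distances \cite{fejestoth}.

\emph{Step 1: $c\ge S/n$.} The function $\Phi(\tau)=c+\sum_ja_j\cos\tau s_j$ is nonnegative. Let $B$ be a finite set of real numbers, and call two of its points neighbors if they differ by some $s_j$. Each point has at most $N$ smaller neighbors. Going through $B$ in increasing order, we can therefore color it with $N+1$ colors so that neighbors have different colors.

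Assign to the colors the vertices of a regular simplex, which are unit vectors with mutual scalar products $-1/N$. Let $\vec e(x)$ be the vector assigned to $x\in B$. Taking the mean over all $\tau$,
\be
0\le\overline{\Phi(\tau)\,\Big\|\sum_{x\in B}\vec e(x)\,e^{ix\tau}\Big\|^2}=c\,|B|-\frac1N\sum_ja_j\,\big|B\cap(B-s_j)\big|\,.
\ee
The additive group generated by the $s_j$ is isomorphic to $\mathbb Z^d$ for some $d$. If $B$ is a growing cube in this lattice, then $|B\cap(B-s_j)|/|B|\to1$ for each $j$. Hence $c\ge w/N$, which is equivalent to $c\ge S/n$.

\emph{Step 2: a majorant of $|\sin(x/2)|$.} Let $Q(u)=\sqrt{(1-u)/2}$, so that $Q(\cos x)=|\sin(x/2)|$. Put $x_l=2\pi l/n$ and $u_l=\cos x_l$. In the list $u_1,\dots,u_{n-1}$ each value occurs twice, except for $-1$, which occurs once when $n$ is even. Let $H$ be the polynomial of degree at most $n-2$ that interpolates $Q$ at these nodes, and also matches $Q'$ at the repeated ones. For $-1\le u<1$ the Hermite remainder formula reads
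\be
Q(u)-H(u)=\frac{Q^{(n-1)}(u_*)}{(n-1)!}\prod_{l=1}^{n-1}(u-u_l)
\ee
for some $u_*\in[-1,1)$. The product is nonnegative and every derivative of $Q$ is negative. Thus $T(x)=H(\cos x)$ satisfies
\be
T(x)\ge\Big|\sin\frac x2\Big|\,,\qquad b\equiv T(0)\ge0\,,\label{major}
\ee
where $x=0$ is included by continuity. For $1\le l\le n-1$ we have $T(x_l)=\sin(x_l/2)$ and $T'(x_l)=\frac12\cos(x_l/2)$. If $x_l=\pi$, both sides of the last equation vanish by symmetry. Also $T'(0)=0$.

\emph{Step 3: signs of its coefficients.} Write $T(x)=t_0+2\sum_{k=1}^{n-1}t_k\cos kx$, where $t_{n-1}=0$. For odd $p$ define
\be
C_p=\sum_{l=1}^{n-1}\sin\frac{\pi pl}n=\cot\frac{\pi p}{2n}\,.
\ee
Summing $T(x_l)$ over $l=0,\dots,n-1$ gives
\be
n\,t_0=b+C_1\,.\label{t0}
\ee
For $1\le k\le n-1$, discrete orthogonality gives
\bea
n\,(t_k+t_{n-k})&=&\sum_{l=0}^{n-1}T(x_l)\cos kx_l=b+\tfrac12\,(C_{2k+1}-C_{2k-1})\,,\\
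n\,\big[(n-k)\,t_{n-k}-k\,t_k\big]&=&\sum_{l=0}^{n-1}T'(x_l)\sin kx_l=\tfrac14\,(C_{2k+1}+C_{2k-1})\,.
\eea
Eliminating $t_k$,
\be
\frac{n^2\,t_{n-k}}k=b-\frac{(2k-1)\,C_{2k-1}-(2k+1)\,C_{2k+1}}{4k}\,.\label{tk}
\ee
The Taylor series of $x\cot x$ converges for $|x|<\pi$, and the coefficients of $x^2,x^4,\dots$ are all negative. For $p<2n$ we therefore have $p\,C_p=2n/\pi-\sum_{i\ge1}b_i\,p^{2i}$ with $b_i>0$. The fraction on the right of Eq.~(\ref{tk}) is thus a positive combination of the quantities $[(2k+1)^{2i}-(2k-1)^{2i}]/k$. Each of these is a polynomial in $k$ with nonnegative coefficients. So the right side of Eq.~(\ref{tk}) does not increase with $k$. It vanishes at $k=1$, because $t_{n-1}=0$. Hence $t_k\le0$ for all $k\ge1$.

\emph{Step 4: conclusion.} We use Eq.~(\ref{major}), then $t_k\le0$ together with $\sum_ja_j\cos k\tau s_j\ge-c$, and finally Step 1 and Eq.~(\ref{t0}):
\bea
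\tfrac12I_\alpha(\tau)&\le&\sum_ja_j\,T(\tau s_j)\le t_0\,w-2c\sum_{k\ge1}t_k=t_0\,w+c\,(t_0-b)\nonumber\\
&=&t_0S-b\,c\le\Big(t_0-\frac bn\Big)S=\frac Sn\cot\frac\pi{2n}\,.
\eea
This is Eq.~(\ref{finiteI}).

\section{An extremal CP-conserving continuum}\label{appB}

We choose units in which the appearance probability is evaluated at $\tau=1$. Fix $0<a<1$ and let $\ell=-\ln(1-a)$. Let $\lambda$ be the distribution of $s=x+2\pi j$, where $x$ is uniform on $(0,\pi)$ and $j\ge1$ is an independent integer with probabilities $a^j/(j\ell)$. We set all four entries of $d\sigma$ in the $(\alpha,\beta)$ block equal to $\epsilon\,d\lambda$, with $\epsilon<1/2$. This defines a real, positive spectral matrix with a gap.

The Fourier transform of $\lambda$ is
\be
\varphi(\tau)=\chi_1(\tau)\chi_2(\tau)\,,\qquad\chi_1=\frac{1-e^{-i\pi\tau}}{i\pi\tau}\,,\qquad\chi_2=-\frac1\ell\,\ln\big(1-a\,e^{-2\pi i\tau}\big)\,.
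\ee
Since $\varphi(1)=-2i/\pi$, we have $\cP_{\alpha\to\beta}(1)=\epsilon^2|1-\varphi(1)|^2=\epsilon^2(1+4/\pi^2)$.

It remains to bound the depletion. The argument of the logarithm has positive real part. Its squared modulus is $(1-a)^2+4a\sin^2\pi\tau$, which lies between $\sin^2\pi\tau$ and $4$. Therefore
\be
|\mathrm{Im}\,\chi_2|\le\frac\pi{2\ell}\,,\qquad-\frac{\ln2}\ell\le\mathrm{Re}\,\chi_2\le-\frac{\ln|\sin\pi\tau|}\ell\,.
\ee
Also $|\chi_1|\le1$ and $\mathrm{Re}\,\chi_1=\sin(\pi\tau)/\pi\tau$.

If $\mathrm{Re}\,\chi_1\ge0$, then $\mathrm{Re}\,\chi_1\,\mathrm{Re}\,\chi_2\ge-(\ln2)/\ell$. Otherwise $\tau>1$ and $|\mathrm{Re}\,\chi_1|\le|\sin\pi\tau|$, so the same product is at least $|\sin\pi\tau|\ln|\sin\pi\tau|/\ell\ge-1/(e\ell)$. In both cases $\mathrm{Re}\,\varphi\ge-(\ln2+\pi/2)/\ell>-3/\ell$. Equation (\ref{R}) then gives
\be
\hat D_{\alpha,\beta}\le2\epsilon\,(1+3/\ell)+\epsilon^2\,.
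\ee
As $\epsilon\to0$ and $a\to1$, the ratio $Z_\alpha Z_\beta\,\cP_{\alpha\to\beta}(1)/\hat D_\alpha\hat D_\beta$ approaches $1/4+1/\pi^2$. The constant in Eq.~(\ref{CPeven}) is therefore optimal among positive spectral matrices.

\end{document}
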